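# q-Difference Equations and a Conjecture of Okazaki–Smith

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki and Smith conjectured that the superconformal index of the $USp(2n)$ Chern–Simons theory at level $n+\ell+\frac12$ with one fundamental chiral multiplet equals that of the abelian rank-0 theory $\mathcal T_{\ell,n}$. We prove this for all $n,\ell\ge1$. The index identity predicted by the mirror symmetry of Creutzig, Garner and Kim follows.

## 1. Introduction

Write $(x)_k=\prod_{0\le j<k}(1-xq^j)$ and $(cx^{\pm})_\infty=(cx)_\infty(c/x)_\infty$, with $1/(q)_k=0$ for $k<0$. We work over $\mathbb K=\mathbb Q((q^{1/2}))$, and convergence refers to the valuation with $\operatorname{ord}q=1$. The tetrahedral index [DGG] is, up to a relabelling of its arguments,
$$J(m,e)=q^{me/2}\sum_{j\ge0}\frac{(-1)^jq^{\binom{j+1}2+je}}{(q)_j(q)_{j+m}},\qquad m,e\in\mathbb Z .$$

Okazaki and Smith [OS] recently proposed a duality between two families of three-dimensional gauge theories indexed by $n,\ell\ge1$. The first has gauge group $USp(2n)$, and its index [OS, (2.21)] is
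$$\mathscr S_{n,\ell}(a)=\frac1{2^nn!}\sum_{m\in\mathbb Z^n}\operatorname{CT}\prod_{\gamma}\bigl(q^{\gamma\cdot m/2}+q^{-\gamma\cdot m/2}-\xi^\gamma-\xi^{-\gamma}\bigr)\prod_{i=1}^n(-\xi_i)^{(2n+2\ell+1)m_i}\Bigl(\frac{q^{1/2}}a\Bigr)^{|m_i|}\frac{(q^{1+|m_i|/2}\xi_i^{\pm}/a)_\infty}{(q^{|m_i|/2}a\xi_i^{\pm})_\infty}.$$
Here $\gamma$ runs over the positive roots of $C_n$, the denominators are expanded in powers of $a$, and CT is the constant term in $\xi$. Our $a$ is their $\hat a$.

The second is the abelian theory $\mathcal T_{\ell,n}$ of Creutzig, Garner and Kim [CGK]. On the set $\mathcal I$ of pairs $(i,j)$ with $1\le i\le n$ and $1\le j\le2\ell-1$, put
$$\kappa_{(i,j),(i',j')}=\min(i,i')\bigl(2\delta_{j,j'}-\delta_{|j-j'|,1}\bigr),\qquad A_{(i,j)}=(-1)^{j+1}i .$$
With the orientation and fugacity conventions of [NO, Section 2], its index is
$$\mathscr A_{n,\ell}(z)=\sum_{m\in\mathbb Z^{\mathcal I}}z^{A\cdot m}\prod_{v\in\mathcal I}J\bigl(m_v,(\kappa m)_v\bigr).$$
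Both indices are two-sided series in one variable with coefficients in $\mathbb K$. Our main result is their conjectured equality.

**Theorem 1.1.** *For all $n,\ell\ge1$, we have $\mathscr S_{n,\ell}(a)=\mathscr A_{n,\ell}(q/a^2)$.*

In [OS] the indices were compared to finite order in $q$ for six small pairs $(n,\ell)$. Nakayama and Okazaki [NO] proposed boundary versions of the duality and proved a specialization of them for $\ell=1$. When $\ell=1$ the abelian theories are those of Gang, Kim and Stubbs [GKS]. The base case $n=\ell=1$ is the theory of Gang and Yamazaki [GY], for which
$$\mathscr A_{1,1}(q^{1/2}\eta)=1-q+(\eta+\eta^{-1})q^{3/2}-2q^2+\cdots .$$

The proof passes through a third expression. Set $r=n+\ell$, let $N$ be the $r\times r$ matrix with ones just above the diagonal and zeros elsewhere, and define
$$U(a)=(1-aN)(1-aN^T),\qquad \Pi(a)=\cdots U(q^2a)U(qa)U(a).$$
The matrices $\Pi(a)^{\pm1}$ are entire in $a$ and have determinant $1$.

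**Theorem 1.2.** *The series $\mathscr S_{n,\ell}(a)$ is the leading $n\times n$ minor of $\Pi(a)^{-1}\Pi(q/a)$.*

Together the two theorems give the following.

**Corollary 1.3.** *For all $n,\ell\ge1$, we have*
$$\mathscr A_{n,\ell}(z)=\mathscr A_{\ell,n}(q/z)\qquad\text{and}\qquad\mathscr A_{n,\ell}(1)=\mathscr A_{n,\ell}(q)=1 .$$

The first identity equates an $n(2\ell-1)$-fold sum with an $\ell(2n-1)$-fold sum. It is the index form of the mirror symmetry proposed in [CGK]. The second is the expected triviality of the two Hilbert series limits.

Section 2 contains the estimates for $J$ that we need. Section 3 proves Theorem 1.2 and deduces the corollary from the two theorems. Section 4 finds a $q$-difference system for the multisum underlying $\mathscr A_{n,\ell}$. Section 5 shows that this system, with a growth condition, determines the index.

## 2. The tetrahedral index

For $m,e\in\mathbb Z$ let $t=t(m,e)=\max(0,-m,-e)$. The smallest of $t$, $m+t$, $e+t$ is zero. Let $Q(m,e)$ be the product of the other two. Thus
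$$Q(m,e)=me\quad(m,e\ge0),\qquad Q(m,e)\ge|e|\,|m-e|\quad(e<0).\tag{2.1}$$
The facts in our first lemma are standard [DGG, Ga].

**Lemma 2.1.** *We have $J(m,e)=J(e,m)$ and $\operatorname{ord}J(m,e)\ge\frac12(t+Q)$. In particular $\operatorname{ord}q^{m/2}J(m,e)\ge Q/2$. Moreover*
$$\frac{(q^{1+e}/u)_\infty}{(u)_\infty}=\sum_{m\in\mathbb Z}q^{-me/2}J(m,e)u^m,\tag{2.2}$$
$$\lim_{m\to+\infty}J(m,e)=\delta_{e,0},\qquad\lim_{m\to-\infty}(-q^{1/2})^mJ(m,m)=1.\tag{2.3}$$

*Proof.* Euler's two expansions give (2.2). Expanding $(q)_\infty/(q)_{j+m}=(q^{j+m+1})_\infty$ in the definition gives a double sum symmetric in $m$ and $e$. If $e\ge m$, the first nonzero term has $j=t$ and order $\frac12(t+Q)$, and later terms have larger order. This bound gives the first limit for $e\ne0$. In the remaining cases of (2.3), take the limit termwise, after replacing $j$ by $j-m$ in the second. ∎

The next lemma lets us insert monomials into the abelian sum.

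**Lemma 2.2.** *Let $\nu\in\mathbb Z^{\mathcal I}$ and $e=\kappa m+\nu$. For either sign, the order of $q^{\pm\nu\cdot m/2}\prod_vJ(m_v,e_v)$ tends to infinity with $|m|$.*

*Proof.* Suppose the order is bounded above along a sequence of distinct $m$. Let $L_v\ge l_v$ be the two largest of $t_v$, $m_v+t_v$, $e_v+t_v$. Pass to a subsequence on which the position of $L_v$ is constant, $l_v\to\infty$ for $v$ in some set $B$, and $l_v$ is bounded for $v\notin B$. Put $\rho=1+\sum_{v\in B}L_v$.

For $v\notin B$ there is a fixed $\eta_v\in\{(-1,-1),(1,0),(0,1)\}$ with
$$(m_v,e_v)=L_v\eta_v+O(1),\qquad|\eta_v\wedge(m_v,e_v)|=l_v .$$
Consider the real vectors $m^0$ for which $(m^0_v,(\kappa m^0)_v)$ lies in $\mathbb R\eta_v$ when $v\notin B$ and vanishes when $v\in B$. They form a linear space whose equations $m$ satisfies up to $O(\rho)$. Hence $m=m^0+O(\rho)$ for some such $m^0$. Since $\kappa$ is symmetric,
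$$|\nu\cdot m^0|=\Bigl|\sum_v\bigl(m_v^0e_v-(\kappa m^0)_vm_v\bigr)\Bigr|\le\sum_{v\notin B}L_vl_v+O(\rho).$$
By Lemma 2.1, twice the order is at least $\sum_vt_v+\sum_{v\in B}L_vl_v-O(\rho)$. So $B$ is empty and $t=(t_v)$ is bounded. But twice the order is also at least $(m+t)\cdot(\kappa m+\nu+t)-|\nu\cdot m|$. This tends to infinity because $\kappa$ is positive definite, a contradiction. ∎

## 3. Proof of Theorem 1.2 and applications

Put $\chi_j(x)=x^j-x^{-j}$ and $h=r+1$. Define a pairing of Laurent polynomials by
$$\langle f,g\rangle_h=\frac12\sum_{m\in\mathbb Z}q^{hm^2}\operatorname{CT}\,x^{-2hm}f(x)g(q^m/x).$$
Then $\langle x^i,x^j\rangle_h$ is $\frac12q^{(i^2-j^2)/4h}$ if $i\equiv j\pmod{2h}$, and zero otherwise. Consequently
$$\langle\chi_i,\chi_j\rangle_h=\delta_{ij}\quad(0<i,j<h),\qquad\langle x^hf(q^{-1/2}x),g\rangle_h=\langle x^{-h}f(q^{1/2}x),g\rangle_h.\tag{3.1}$$
The latter relation holds in the second argument with $q$ replaced by $q^{-1}$. Let $M(a,\tilde a)$ be the $r\times r$ matrix of power series
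$$M_{ij}(a,\tilde a)=\bigl\langle\chi_i/(ax^\pm)_\infty,\ \chi_j\cdot(q\tilde ax^\pm)_\infty\bigr\rangle_h .$$
Since $h>1$, the fully expanded sum converges whenever $\operatorname{ord}a>0$.

*Proof of Theorem 1.2.* In $\mathscr S_{n,\ell}$ replace $\xi$ by $\xi^{-1}$, and put $x_i=q^{m_i/2}\xi_i$ and $\tilde x_i=q^{m_i}/x_i$. The product over roots is $\det(\chi_j(x_i))\det(\chi_j(\tilde x_i))$. Cancelling $|m_i|$ linear factors turns the $i$th remaining factor into
$$q^{hm_i^2}x_i^{-2hm_i}\frac{(q\tilde x_i^\pm/a)_\infty}{(ax_i^\pm)_\infty}.$$
Expanding the determinants shows that $\mathscr S_{n,\ell}(a)$ is the leading $n\times n$ minor of $M(a,1/a)$.

Taking $f=1/(q^{1/2}ax^\pm)_\infty$ in (3.1), we see that $(\chi_{r+1}-a\chi_r)/(ax^\pm)_\infty$ pairs to zero with everything. Also
$$(1-ax)(1-a/x)\chi_i=\sum_{j=1}^rU(a)_{ij}\chi_j-\delta_{i,r}\,a(\chi_{r+1}-a\chi_r)\qquad(1\le i\le r).\tag{3.2}$$
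Hence $M(qa,\tilde a)=U(a)M(a,\tilde a)$, and similarly $M(a,\tilde a/q)=M(a,\tilde a)U(\tilde a)$. As $M(0,0)=1$, we obtain
$$M(a,\tilde a)=\Pi(a)^{-1}\Pi(q\tilde a).\tag{3.3}$$
This proves the theorem. ∎

*Proof of Corollary 1.3, given Theorem 1.1.* Let $\Omega$ be the antidiagonal matrix with $\Omega_{i,r+1-i}=q^{i/2}$. Conjugation by $\Omega$ sends $N$ to $q^{1/2}N^T$ and $N^T$ to $q^{-1/2}N$, so
$$\Omega\,\Pi(q^{1/2}a)\,\Omega^{-1}=\Pi(a)(1-aN^T)^{-1}=\Pi(qa)(1-aN).$$
Therefore
$$\Pi(a)^{-1}\Pi(q/a)=(1-aN^T)^{-1}\,\Omega\,\Pi(q^{1/2}a)^{-1}\Pi(q^{1/2}/a)\,\Omega^{-1}(1-N/a)^{-1}.$$
The outer triangular factors do not affect leading minors. Thus $\mathscr S_{n,\ell}(a)$ is the trailing $n\times n$ minor of $\Pi(q^{1/2}a)^{-1}\Pi(q^{1/2}/a)$. Jacobi's theorem on complementary minors gives $\mathscr S_{n,\ell}(a)=\mathscr S_{\ell,n}(q^{1/2}/a)$, the Giveon–Kutasov type relation of [OS, Section 2.8]. Finally, $\mathscr S_{n,\ell}(q^{1/2})=1$ by Theorem 1.2. Now apply Theorem 1.1. ∎

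We also need the behaviour of $M$ when $a\tilde a=q^d$ and $d\to-\infty$. We parametrize this locus by
$$a=q^{(d+1)/2}s,\qquad\tilde a=q^{(d-1)/2}s^{-1}.\tag{3.4}$$

**Lemma 3.1.** *Make the substitution (3.4) and let $d\to-\infty$.*

1. *The coefficients of $M_{ij}$, as a series in $s$, all have order at least $-O(|d|)$.*
2. *The coefficient of $s^{2nd}$ in the leading $n\times n$ minor of $M$ tends to $1$.*

*Proof.* By (2.2),
$$M_{ij}=\frac12\sum_{m,e,e'}(q^{1/2}s)^{e+e'}J(e,d+m)J(e',d-m)\operatorname{CT}\,\xi^{e-e'-2hm}\chi_i(q^{m/2}\xi)\chi_j(q^{m/2}/\xi).$$
A nonzero term has $|e-e'-2hm|\le2r$ and order at least
$$\tfrac12Q(e,d+m)+\tfrac12Q(e',d-m)-r|m|.$$
If $m\ge2|d|$, then $e\ge m$ or $e'\le-2m$, so by (2.1) this is at least $m^2/4-rm$. The case $m\le-2|d|$ is symmetric. This proves (1).

For (2), expand the minor into products of $n$ such terms. For each factor put $\epsilon=e'-(d-m)$ if $m\ge0$, and $\epsilon=e-(d+m)$ otherwise. Then $e+e'=2d+2\epsilon+2r|m|+O(1)$. In the coefficient of $s^{2nd}$ this forces $r\sum|m|\le\sum|\epsilon|+O(1)$. By (2.1) the product has order at least $(|d|/2-1)\sum|\epsilon|-O(1)$.

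Only products with every $\epsilon=0$, and hence with bounded $m$, survive in the limit. Another use of (2.1) leaves those with $e=d+m$ and $e'=d-m$ in every factor. By (2.3) the limit is $\det(\langle\chi_i,\chi_j\rangle_{h-1})_{i,j\le n}$. This equals $1$ since $n<h-1$. ∎

## 4. A q-difference system for the multisum

Let $R=\mathbb Q(q)[a^{\pm1}]$, and for $\alpha\in\mathbb Z^{\mathcal I}$ put
$$w(\alpha)=\frac{q^{\alpha\cdot\kappa\alpha/2}(q/a^2)^{A\cdot\alpha}}{\prod_v(q)_{\alpha_v}} .$$
Let $\mathcal W$ be the set of functions $p(q^\alpha)w(\alpha)$ with $p$ a Laurent polynomial over $R$. It is stable under $a\mapsto qa$. Write $f\sim g$ if $f-g$ is a sum of differences $f'-f''$, where $f',f''\in\mathcal W$ are translates of each other.

Bold letters denote $n$th exterior powers. Thus $\mathbf U=\bigwedge^nU$ has rows and columns indexed by the $n$-element subsets $P$ of $\{1,\dots,r\}$.

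**Proposition 4.1.** *There are $W_P\in\mathcal W$ with $W_{\{1,\dots,n\}}=w$ and*
$$a^{2n\ell}\,W_P\big|_{a\mapsto qa}\sim\sum_{P'}\mathbf U(a)_{PP'}W_{P'} .$$

We will write $w$ as a chain of operators and move other operators along the chain. The ingredients are the $q$-boson Lax matrix [BIK], Sklyanin's double-row construction [Sk], and a case of the boundary Toda Hamiltonian of van Diejen and Emsiz [DE]. The correspondence between a Toda time step and multiplication by a Gaussian is familiar from Macdonald theory; see [DK]. We prove all the properties that we use.

### The operators

On vectors $|\mu\rangle$ with $\mu\in\mathbb Z^n$, let $T_i$ increase $\mu_i$ by one, and let $y_i$ multiply by $q^{\mu_i}$. With $y_{n+1}=1$, set
$$k_i=y_i/y_{i+1},\qquad\beta_i^*=T_1\cdots T_i,\qquad\beta_i=(T_1\cdots T_i)^{-1}(1-k_i),\qquad Y=y_1^{-1}.$$
Then $\beta_i^*\beta_i=1-k_i$ and $\beta_i\beta_i^*=1-qk_i$, and such operators with different indices commute. They preserve the span $\mathcal F$ of the $|\mu\rangle$ with $\mu$ a partition. Let $\dagger$ be the anti-involution that exchanges $\beta_i$ and $\beta_i^*$ and fixes $k_i$. On matrices it includes transposition. With $\beta_0=\beta_0^*=1$ and $k_0=0$, define
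$$H_a=\sum_{i=1}^n(\beta_{i-1}\beta_i^*+\beta_{i-1}^*\beta_i)+ak_n=\sum_{i=1}^n\bigl(T_i(1-k_{i-1})+T_i^{-1}(1-k_i)\bigr)+ak_n .$$

Let $\mathbb T$ be the $R$-algebra generated by the $T_i^{\pm1}$ and $k_i^{\pm1}$. Allowing formal Laurent series in the $k_i$ gives a domain $\widehat{\mathbb T}$. The *symbol* of an element with no negative powers of the $k_i$ is its value at $k=0$.

Write $X(u)=u+u^{-1}$ and $X_i=X(x_i)$. Let $\Lambda$ be the ring of symmetric polynomials in $X_1,\dots,X_n$ over $R$. Finally, $\mathbb T$ acts on the right, by shifts and multiplications, on expressions $x^\mu\phi$, where $\phi$ is a Laurent series in $q^{\mu_1-\mu_2},\dots,q^{\mu_n}$ over $\mathbb Q(q,a,x)$.

**Lemma 4.2.**

1. *If $OH_a=H_{a'}O$ and $O$ has symbol $0$, then $O=0$.*
2. *There is a unique $\psi_x=x^\mu(1+\cdots)$ with $\psi_xH_a=(\sum X_i)\psi_x$. For $\lambda\in\mathbb Z^n$, every eigenvector with eigenvalue $\sum X(q^{\lambda_i}x_i)$ is a multiple of $\psi_{q^\lambda x}$. If $\psi_xO=0$, then $O=0$.*

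*Proof.* Compare terms of lowest degree in the $k_i$. The symbol $\sum X(T_i)$ of $H_a$ commutes with no nonconstant monomial in the $k_i$, and it has distinct eigenvalues on the $(q^\lambda x)^\mu$. This gives the uniqueness statements and determines $\psi_x$ recursively. The lowest terms of $\psi_xO$ are those of $O$ with $T$ replaced by $x$. ∎

Define
$$E(u)=\sum_{I\subseteq\{1,\dots,n\}}(-u)^{|I|}\prod_{i\in I,\ i+1\notin I}\beta_i^*\prod_{i\notin I,\ i+1\in I}\beta_i .$$
The symbols of $E(u)$ and $E^\dagger(u)$ are $\prod(1-uT_i)$ and $\prod(1-u/T_i)$.

**Lemma 4.3.**

1. *Each $f\in\Lambda$ is the symbol of a unique operator $f_a\in\mathbb T$ commuting with $H_a$. The map $f\mapsto f_a|0\rangle$ is a bijection $\Lambda\to\mathcal F$.*
2. *We have $H_aE(a)=E(a)H_{qa}$ and $E^\dagger(a)H_a=H_{qa}E^\dagger(a)$. If $\pi=\prod(1-ax_i)(1-a/x_i)$, then $\pi_a=E(a)E^\dagger(a)$.*
3. *There are $Z_j\in\mathbb T$ annihilating $|0\rangle$, with $Z_n=Y-1$ and $Z_{1-n}=-\beta_1Y$, such that*
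$$Z(u)=u^n(u-a)+(u-q/u)\sum_{j=1-n}^nZ_ju^j$$
*has the following property. For $u=x_i^{\pm1}$, the series $\psi_xZ(u)$ is a multiple of $\psi_{S_ux}$, where $S_u$ replaces $u$ by $u/q$ and fixes the other variables.*

*Proof.* *Step 1: the Lax equation.* Put
$$L_i=\begin{pmatrix}1&\beta_i\\-u\beta_i^*&-u\end{pmatrix},\qquad V_i=(1-q)\left[\begin{pmatrix}-\beta_{i-1}\\1\end{pmatrix}(\beta_i^*,\ u^{-1})-\frac1q\begin{pmatrix}1\\-\beta_{i-1}^*\end{pmatrix}(u,\ \beta_i)\right],$$
where $\beta_{n+1}$ and $\beta_{n+1}^*$ abbreviate $-a\beta_n$ and $-aq^{-1}\beta_n^*$. At a single index we have
$$L\begin{pmatrix}-\beta\\1\end{pmatrix}=\begin{pmatrix}0\\-uk\end{pmatrix},\quad L\begin{pmatrix}1\\-\beta^*\end{pmatrix}=\begin{pmatrix}qk\\0\end{pmatrix},\quad(\beta^*,u^{-1})L=(0,-k),\quad(u,\beta)L=(quk,0).$$
It follows that
$$L_iV_{i+1}-V_iL_i=(q-1)k_i\begin{pmatrix}0&\beta_{i-1}+\beta_{i+1}\\u(\beta_{i-1}^*+\beta_{i+1}^*)&0\end{pmatrix}=[H_a,L_i].$$
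So $\mathcal L=L_1\cdots L_n$ satisfies $[H_a,\mathcal L]=\mathcal LV_{n+1}-V_1\mathcal L$. Note that
$$(1,1)V_1=0,\qquad(1,1)\mathcal L=\bigl(E(u),(-u)^nE^\dagger(1/u)\bigr).$$
At $u=a$ the first column of $V_{n+1}$ is $((q-1)ak_n,0)^T$. This gives the first relation in (2), and applying $\dagger$ gives the second.

*Step 2: commuting operators.* Let $B=\operatorname{diag}(a-q/u,\ u-a)$ and $(K_0,K_1)=u^{-n}(1,1)\mathcal LB\mathcal L^\dagger$. Since $V_{n+1}B=BV_{n+1}^\dagger$, Step 1 gives
$$[H_a,K_1]=-[H_a,K_0]=(1-q)\bigl(K_0(\beta_1+u/q)+K_1(u^{-1}+\beta_1^*/q)\bigr).\tag{4.1}$$
Thus $H_a$ commutes with
$$K=K_0+K_1=u^{-n}(a-q/u)E(u)E^\dagger(u)+u^n(u-a)E^\dagger(1/u)E(1/u),$$
whose symbol is $(u-q/u)\prod(X(u)-X(T_i))$. The coefficients of this symbol generate $\Lambda$. So $f_a$ exists, and it is unique by Lemma 4.2. That lemma also shows that $f\mapsto f_a$ is multiplicative and that $\psi_xf_a=f\psi_x$. Setting $u=a$ gives $\pi_a$.

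Give each $T_i$ degree $1$ and $u$ degree $-1$. Then $u^{n+1}K$ is $-qE(u)$ plus terms of negative degree. Hence the $j$th elementary symmetric polynomial in the $X_i$ sends $|\mu\rangle$ to $|\mu+(1^j)\rangle$ plus vectors that are smaller in the graded lexicographic order. This proves the bijectivity in (1).

*Step 3: shift operators.* Let $Z(u)=K_1Y$. From (4.1) and $[H_a,Y]=(1-q)(\beta_1-\beta_1^*/q)Y$ we get
$$Z(u)H_a=\bigl(H_a+X(u/q)-X(u)\bigr)Z(u)-(1-q)K(\beta_1+u/q)Y .$$
At $u=x_i^{\pm1}$ we have $\psi_xK=0$, so Lemma 4.2 gives the property stated in (3).

When $u^2=q$ we have $L_i\operatorname{diag}(-1,1)L_i^\dagger=qk_i\operatorname{diag}(-1,1)$, and therefore $Z(u)=u^n(u-a)$. Since $\beta_i|0\rangle=0$, we also have $Z(u)|0\rangle=u^n(u-a)|0\rangle$ for all $u$. Finally, the extreme terms of $Z(u)$ are $Yu^{n+1}$ and $q\beta_1Yu^{-n}$. This proves (3). ∎

### One step of the chain

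Put $b=q/a$ and
$$G_a=\prod_{i=1}^n\sum_{j\in\mathbb Z}q^{\binom j2}(-bT_i)^j,\qquad D=\prod_{i=1}^n\frac{(qk_i)_\infty}{(q)_\infty}.$$
The operator $D$ multiplies $|\mu\rangle$ by $\prod1/(q)_{\mu_i-\mu_{i+1}}$, where $\mu_{n+1}=0$. Define a homomorphism $\tau_a:\mathbb T\to\widehat{\mathbb T}$ by $DG_aO=\tau_a(O)DG_a$. Explicitly, it is the substitution $y_i\mapsto-bT_iy_i$ followed by $T_i\mapsto T_i(1-k_{i-1})/(1-qk_i)$. It preserves symbols. The first substitution sends $H_a$ to
$$\sum_i\bigl(T_i(1-qk_i)+T_i^{-1}(1-qk_{i-1})\bigr)+bk_n .$$
Using Lemma 4.2 for the middle equality, we obtain
$$\tau_a(H_a)=H_b,\qquad\tau_a(f_a)=f_b,\qquad\tau_a(Y)=-a\beta_1Y.\tag{4.2}$$

Next we describe $\tau_a$ in the variables $x$. Sums over $u$ will run over the $2n$ values $x_i^{\pm1}$. For such a value put $\delta(u)=(u-u^{-1})\prod_{j\ne i}(X_i-X_j)$. For $g\in\Lambda[u^{\pm1}]$ define
$$[g]=\sum_u\frac{g(u)}{\delta(u)}\in\Lambda,\qquad\mathcal D_a[g]=\sum_u\frac{g(u)\,u^n(u-a)}{\delta(u)(u-q/u)}(S_u-1).$$
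By Lagrange interpolation, $[u^j]=0$ for $|j|<n$ and $[u^{\pm n}]=\pm1$.

For $f\in\Lambda$ we have $S_uf=f^S(u)$ for some $f^S\in\Lambda[u^{\pm1}]$ congruent to $f$ modulo $u-q/u$. It suffices to check this on power sums. Hence $\mathcal D_a[g]$ preserves $\Lambda$, and
$$\mathcal D_a[g]\circ f=\mathcal D_a[gf^S]+\mathcal D_a[g](f).\tag{4.3}$$
The operators $f+\mathcal D_a[g]$ therefore form a $\Lambda$-bimodule $\mathcal M_a$. Define $\iota_a:\mathcal M_a\to\mathbb T$ by
$$\iota_a(f+\mathcal D_a[g])=f_a+\sum_j[gu^j]_a\,Z_j .$$
Let $\sigma_a$ fix functions and multiply $S_u$ on the left by $(1-b/u)/(1-u/a)$. Then
$$\sigma_a\mathcal D_a[g]=\mathcal D_b[-ag/u]-[u^ng],$$
so $\sigma_a:\mathcal M_a\to\mathcal M_b$ is a bimodule map. Note that $\sigma_b\sigma_a(S_u)=qu^{-2}S_u$.

**Lemma 4.4.** *For $O\in\mathcal M_a$ and $f\in\Lambda$, we have $\iota_a(O)f_a|0\rangle=(Of)_a|0\rangle$ and $\tau_a\iota_a(O)=\iota_b\sigma_a(O)$.*

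*Proof.* By definition,
$$\psi_x\,\iota_a(\mathcal D_a[g])=\sum_u\frac{g(u)}{\delta(u)(u-q/u)}\bigl(\psi_xZ(u)-u^n(u-a)\psi_x\bigr).$$
Apply $f_a$ on the right and use Lemma 4.3(3). Comparing with (4.3), and using the last assertion of Lemma 4.2, we find that $\iota_a$ is a bimodule map. The first claim follows because $Z_j|0\rangle=0$.

We have $\iota_a\mathcal D_a[1]=Y-1$ and $\iota_b\mathcal D_b[u^{-1}]=\beta_1Y$. So by (4.2) the bimodule maps $\tau_a\iota_a$ and $\iota_b\sigma_a$ agree on $1$ and on $\mathcal D_a[1]$.

For $f=\sum X_i$, the $2n$ values $f^S(x_i^{\pm1})$ are distinct. By (4.3) and interpolation, any $O\in\mathcal M_a$ therefore has a left multiple, by a nonzero element of $\Lambda$, in the bimodule generated by $1$ and $\mathcal D_a[1]$. Since $\widehat{\mathbb T}$ is a domain, the two maps agree on $O$. ∎

*Proof of Proposition 4.1.* *Step 1: the chain.* For $f\in\Lambda$ expand the matrix product
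$$\langle0|(DG_bDG_a)^\ell f_a|0\rangle .$$
Let $\mu^{(j)}$ be the index at the $j$th factor $D$ from the right, and put $\alpha_{(i,j)}=\mu_i^{(j)}-\mu_{i+1}^{(j)}$ for $j<2\ell$. Sum over all other indices, which range over finite sets. The result is a function $W_a(f)\in\mathcal W$ of $\alpha$, and $W_a(1)=w$. Indeed,
$$\alpha\cdot\kappa\alpha=\sum_{i,j}\bigl(\mu_i^{(j)}-\mu_i^{(j-1)}\bigr)^2,\qquad A\cdot\alpha=\sum_{i,j}(-1)^{j+1}\mu_i^{(j)},$$
where $\mu^{(0)}=\mu^{(2\ell)}=0$.

Inserting elements of $\mathbb T$ anywhere in the product still gives a function in $\mathcal W$. Suppose that $O$ and $\tau_a(O)$ both lie in $\mathbb T$. Then replacing $DG_aO$ by $\tau_a(O)DG_a$ gives an equivalent function. Passing $G_a$ changes nothing, and passing $D$ translates the index there, separately for each monomial in the $T_i$.

*Step 2: relations.* For $p\ge n$ and $j\in\mathbb Z$ let
$$\mathcal N_{p,j}=\sum_u\frac{q^{-j}u^{p+j}(u-a)S_u-u^{j-p}(u^{-1}-a)}{\delta(u)}\in\mathcal M_a,$$
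and let $\mathcal N_p\subseteq\Lambda$ be the sum over $j$ of their images.

Let $\mathcal O$ be the span of the $\chi_j$. Multiplication by $\Delta=\det(\chi_j(x_i))_{i,j\le n}$ identifies $\Lambda$ with $\bigwedge^n\mathcal O$. The products $x_1^jf$ with $f\in\Lambda$ span all Laurent polynomials in $x_1$ whose coefficients are symmetric polynomials in $X_2,\dots,X_n$. Hence $\mathcal N_p$ corresponds to $\mathcal O_p\wedge\bigwedge^{n-1}\mathcal O$, where $\mathcal O_p$ is spanned by
$$q^{-j}(\chi_{p+1+j}-a\chi_{p+j})+\chi_{p+1-j}-a\chi_{p-j}\qquad(j\ge0).$$
These are the antisymmetrizations of $x^p(x-a)(q^{-j}x^j+x^{-j})$. The quotient $\mathcal O/\mathcal O_p$ has basis $\chi_1,\dots,\chi_p$. In particular $\Lambda=R\oplus\mathcal N_n$.

Since $(S_uf-f)/(u-q/u)$ is invariant under $u\mapsto q/u$, the image of $\mathcal D_a[1]$ lies in $\mathcal N_n$. Under $\Lambda\cong\mathcal F$ that image is $(Y-1)\mathcal F=\ker\langle0|$. Hence $\mathcal N_n$ corresponds exactly to $\ker\langle0|$, and $\langle0|\iota_a(\mathcal N_{n,j})D=0$.

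Now $\sigma_b\sigma_a(\mathcal N_{p,j})=\mathcal N_{p-1,j-1}$. By Lemma 4.4 we may move $\iota_a(\mathcal N_{r,j})$ from the right end of the chain to the left, where it becomes $\iota_a(\mathcal N_{n,j-\ell})$. Thus
$$W_a(f)\sim0\qquad(f\in\mathcal N_r).\tag{4.4}$$

*Step 3: shifting $a$.* Shifting the summation indices in $G_a$ and $G_b$ gives
$$G_a=(-a)^nG_{qa}(\beta_n^*)^{-1},\qquad G_b=(-a)^nG_{1/a}\beta_n^* .$$
We claim that
$$DG_aE(a)=a^{2n}E^\dagger(1/a)DG_{qa},\qquad DG_bE^\dagger(1/a)=E(a)DG_{1/a}.\tag{4.5}$$
For the first, $O=\tau_{qa}((-a)^n(\beta_n^*)^{-1}E(a))$ satisfies $H_bO=OH_{1/a}$ and has symbol $a^{2n}\prod(1-1/(aT_i))$. Lemmas 4.2 and 4.3(2) give $O=a^{2n}E^\dagger(1/a)$. For the second, $O=\tau_{1/a}((-a)^n\beta_n^*E^\dagger(1/a))$ satisfies $H_aO=OH_{qa}$ and has symbol $\prod(1-aT_i)$, so $O=E(a)$.

Lemma 4.2 also gives $E^\dagger(a)f_a=f_{qa}E^\dagger(a)$, whence $(\pi f)_a|0\rangle=E(a)f_{qa}|0\rangle$. Move $E(a)$ along the chain by (4.5), and use $\langle0|E(a)D=\langle0|D$. This gives
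$$W_a(\pi f)\sim a^{2n\ell}W_{qa}(f).\tag{4.6}$$
Take $W_P=W_a\bigl(\det(\chi_p(x_i))_{p\in P}/\Delta\bigr)$. Since $\chi_{r+1}-a\chi_r\in\mathcal O_r$, the proposition follows from (3.2), (4.4) and (4.6). ∎

## 5. Proof of Theorem 1.1

We first show that the system just found is irreducible.

**Lemma 5.1.** *Let $\mathbb F\supseteq\mathbb Q(q)$ be a field. No proper nonzero $\mathbb F(a)$-subspace of row vectors is stable under $v(a)\mapsto v(qa)\mathbf U(a)$. The same holds with $q^{-1}$ in place of $q$.*

*Proof.* Extend the valuation of $\mathbb Q(q)$ at $q=1$ to $\mathbb F$, and take its Gauss extension to $\mathbb F(a)$. A stable subspace reduces to a $\mathbf U(a)$-invariant subspace of the same dimension. So it is enough to show that the characteristic polynomial of $\mathbf U(a)$ is irreducible over $\mathbb C(a)$.

By (3.2), the eigenvalues of $U(a)$ are $\lambda_i=1+a^2-aX_i$, where now $X_1,\dots,X_r$ are the solutions of $\phi(X)=a$. Here $\phi=\chi_{r+1}/\chi_r$ is a rational function of $X$ of degree $r$. It has simple poles and satisfies
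$$(X^2-4)\phi'=(2r+1)X\phi-2r\phi^2-2r-2 .$$
At a critical point this shows that $\phi\neq0$ and that $\phi$ determines $X$. Differentiating shows that $\phi''\ne0$ there. The monodromy group is thus transitive and generated by transpositions, so it is the symmetric group.

This group permutes the products $\prod_{i\in P}\lambda_i$ transitively. If two of them were equal, a transposition would give $\lambda_i^2=\lambda_j^2$ for some $i\ne j$. That is impossible, since the $\lambda_i$ are distinct and tend to $1$ as $a\to0$. ∎

*Proof of Theorem 1.1.* We prove more. For every $d\in\mathbb Z$, under the substitution (3.4), the series
$$F_d=\sum_{m\in\mathbb Z^{\mathcal I}}s^{2n\ell d-2A\cdot m}\prod_vJ\bigl(m_v,(\kappa m-2dA)_v\bigr)\tag{5.1}$$
is the leading $n\times n$ minor of $M(a,\tilde a)$. The theorem is the case $d=0$.

*Step 1: two difference systems.* For $f\in\mathcal W$, let $\tilde f$ be obtained by $(q,a)\mapsto(q^{-1},\tilde a)$. When $a\tilde a=q^d$ put
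$$(f,\tilde g)_d=\theta_d^{2n\ell}\sum_m\ \sum_{\alpha-\tilde\alpha=m}f(\alpha)\tilde g(\tilde\alpha),\qquad\theta_d=a^dq^{-\binom{d+1}2}=\tilde a^{-d}q^{\binom d2}=s^d .$$
We use this only when $f=w$ or $g=w$. For the pairs $(q^{\nu\cdot\alpha}w,\tilde w)$ and $(w,q^{\nu\cdot\tilde\alpha}\tilde w)$, the inner sum is
$$s^{-2A\cdot m}q^{\pm\nu\cdot m/2}\prod_vJ\bigl(m_v,(\kappa m+\nu-2dA)_v\bigr).$$
In particular $(w,\tilde w)_d=F_d$. By Lemma 2.2, the coefficient of $s^j$ converges and has order at least $-O(1+|j|)$ for fixed $d$ and $\nu$. Such series may be multiplied by entire functions of $a$ or $\tilde a$. Shifting $m$ shows that the pairing respects $\sim$.

Apply Proposition 4.1. The column vectors $\mathbf v_d=((W_P,\tilde w)_d)_P$, viewed as series in $\tilde a$, satisfy $\mathbf v_{d+1}=\mathbf U(q^d/\tilde a)\mathbf v_d$. The proposition consists of identities between rational functions of $q$, so it also holds with $q^{-1}$ in place of $q$. The vectors $\tilde{\mathbf v}_d=((w,\tilde W_P)_d)_P$, viewed as series in $a$, therefore satisfy $\tilde{\mathbf v}_{d-1}=\mathbf U(q^d/a)\tilde{\mathbf v}_d$.

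Let $\mathbf e$ be the unit row vector at $\{1,\dots,n\}$. There are then a column $\mathbf c(\tilde a)$ and a row $\tilde{\mathbf c}(a)$ of two-sided series, independent of $d$, such that
$$F_d=\mathbf e\,\boldsymbol\Pi(a)^{-1}\mathbf c(\tilde a)=\tilde{\mathbf c}(a)\,\boldsymbol\Pi(q\tilde a)\,\mathbf e^T\qquad(a\tilde a=q^d).$$

*Step 2: factorization.* Expand either expression as $\sum F_{ik}a^i\tilde a^k$. The coefficient of $a^j$ in $F_d$ is $\sum_kF_{j+k,k}\,q^{dk}$. In both cases this is the value at $q^d$ of a convergent Laurent series with finitely many negative powers. Letting $d\to+\infty$ shows that the two arrays $(F_{ik})$ coincide.

The columns of this array lie in the span of the entries of $\mathbf e\boldsymbol\Pi(a)^{-1}$, and its rows lie in the span of the entries of $\boldsymbol\Pi(q\tilde a)\mathbf e^T$. Hence there is a matrix $C$ over $\mathbb K$ with
$$F_d=\mathbf e\,\mathbf M_C\,\mathbf e^T,\qquad\text{where }\ \mathbf M_C(a,\tilde a)=\boldsymbol\Pi(a)^{-1}C\,\boldsymbol\Pi(q\tilde a).$$
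This is a holomorphic block factorization of the kind studied in [BDP].

*Step 3: $C$ is scalar.* For an entire function $F(a,\tilde a)$, let $\sum_jF_{d,j}s^j$ be its restriction to (3.4), and put
$$\operatorname{val}_d(F,\rho)=\min_j(\operatorname{ord}F_{d,j}+j\rho).$$
Call $F$ *tempered* if, for each fixed $\rho$, we have $\operatorname{val}_d(F,\rho)\ge-O(|d|)$ as $d\to-\infty$. Tempered functions form a ring that contains the polynomials and is stable under $q$-shifts of either variable. If $p(a)\tilde p(\tilde a)F$ is tempered for nonzero polynomials $p,\tilde p$, then so is $F$.

The entries of $M$ and the function $\mathbf e\mathbf M_C\mathbf e^T$ satisfy the required bound at $\rho=0$. For $M$ this is Lemma 3.1(1), and for $\mathbf e\mathbf M_C\mathbf e^T$ it follows from Lemma 2.1 and (5.1). The products defining $\Pi^{\pm1}$ give the bound $-O(d^2)$ at $\rho=\pm|d|$. Since $\operatorname{val}_d$ is concave in $\rho$, these functions are tempered.

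By Lemma 5.1, every row of $\boldsymbol\Pi(a)^{-1}$ is a $\mathbb K(a)$-linear combination of $q$-shifts of $\mathbf e\boldsymbol\Pi(a)^{-1}$. The analogous statement holds for the columns of $\boldsymbol\Pi(q\tilde a)$. So all entries of $\mathbf M_C$ are tempered. Since $\det M=1$, the entries of
$$\Phi(a)=\mathbf M_C\mathbf M^{-1}=\boldsymbol\Pi(a)^{-1}C\,\boldsymbol\Pi(a)$$
are tempered too. A tempered entire function of $a$ alone is a polynomial. Thus $\Phi$ is a polynomial matrix with $\Phi(qa)\mathbf U(a)=\mathbf U(a)\Phi(a)$.

If $c$ is an eigenvalue of $C$, the left kernel of $\Phi-c$ is a nonzero stable subspace over $\overline{\mathbb K}(a)$. Lemma 5.1 gives $C=c$. So $F_d$ is $c$ times the leading minor of $M$.

*Step 4: $c=1$.* By $M(0,0)=1$ and Lemma 3.1(2),
$$c=\lim_{d\to+\infty}[s^0]F_d=\lim_{d\to-\infty}[s^{2nd}]F_d.\tag{5.2}$$
We compute both limits from (5.1), whose summation variable we now call $\hat m$. Put $e=\kappa\hat m-2dA$. By Lemma 2.1, on terms of bounded order the $t_v$ are bounded and $\hat m\cdot e$ is bounded above, uniformly in $d$.

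Let $S$ and $S'$ be the sets of $(n,j)$ with $j$ odd and even, respectively. Their indicator vectors satisfy
$$\kappa1_S=2A,\qquad\kappa1_{S'}=A'-2A,\qquad\text{where }A'_{(i,j)}=i(\delta_{j,1}+\delta_{j,2\ell-1}).$$

In the first limit put $\hat m=m+d1_S$. Then $A\cdot m=0$, $e=\kappa m$ and $\hat m\cdot e=m\cdot\kappa m$. Terms of bounded order therefore have bounded $m$, and we may take the limit termwise. By (2.3), $c$ equals
$$c_\ell:=\sum_{\substack{m\in\mathbb Z^{\mathcal I}\\(\kappa m)_v=0\ (v\in S)}}\ \prod_{v\notin S}J\bigl(m_v,(\kappa m)_v\bigr).$$
The condition $A\cdot m=0$ is automatic in this sum.

In the second limit put $\hat m=m+|d|1_{S'}$. Then $A\cdot m=0$, $e=\kappa m+|d|A'$ and
$$\hat m\cdot e=m\cdot\kappa m+2|d|\,A'\cdot m .$$
On terms of bounded order $A'\cdot m$ is bounded below, so $m=O(|d|^{1/2})$. It follows that $e_v\to+\infty$ in the columns $j=1$ and $j=2\ell-1$. By Lemma 2.1 this forces $m_v=0$ there, and then $m$ is bounded. We may again pass to the limit termwise. What remains is a sum over the inner $2\ell-3$ columns, subject to $(\kappa m)_v=0$ for $v\in S'$. This is $c_{\ell-1}$, where $c_0=1$.

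Hence (5.2) gives $c_\ell=c_{\ell-1}$ for every $\ell\ge1$, and so $c=1$. ∎

## 6. Concluding remarks

For $\ell=1$, the series $\sum_\alpha w(\alpha)$ is the Andrews–Gordon multisum produced by the Bailey chain [An]. For general $\ell$ and $a^2=q$ it is one of the multisums considered by Warnaar and Zudilin [WZ]. The relations (4.5), which change the parameter $a$ in the middle of a chain, play the part of the Bailey lattice [AAB].

An evaluation of $\sum_\alpha w(\alpha)$ alone would not have been enough for our argument. Proposition 4.1 holds modulo translations of the summand, and this is what allows it to be applied to the index.

We have treated only the index on $S^2\times S^1$. The identity (5.1) gives it with an arbitrary integer background flux $d$ for the axial symmetry. We make no claim about the half-index identities proposed in [NO].
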